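\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\nd}{Nbhd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\quad}

\title{Optimal constants for quasiflats with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A top-dimensional quasiflat in a product of symmetric spaces and Euclidean buildings lies near finitely many flats, even when its domain has holes. We determine the order of growth of the constants in this theorem. For a $(\kappa,C)$ quasi-isometric embedding in rank $n$, holes of relative size $1/(3\kappa^2)$ are allowed beyond scale $\rho$, the number of flats is $O(\kappa^{2n-2})$, and the distance to them is $O(\kappa\rho+\kappa^2C+\kappa^2\log 2\kappa)$. The logarithmic term is absent for buildings.

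For products of symmetric spaces and thick buildings of total rank at least two, each bound is optimal up to a constant factor. In particular, the sharp Morse lemma of rank one fails in higher rank by exactly a logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to find the best constants in the following theorem, whose notation is recalled below.

\begin{thm}[Wortman \cite{W}]\label{old}
Let $X$ be a product of symmetric spaces and Euclidean buildings, let $\Omega\subseteq\E^m$ with $m\geq\rank(X)$, and let $\varphi\colon\Omega\to X$ be a $(\kappa,C)$ quasi-isometric embedding. If $\e<\e_0(\kappa,X)$, then $\varphi(\Omega_{(\e,\rho)})$ lies within distance $N(\kappa,C,\rho,X)$ of a union of $M(\kappa,X)$ flats.
\end{thm}

The case $\Omega=\E^m$ is due to Kleiner--Leeb \cite{KL}. Holes were introduced by Eskin--Farb \cite{EF}, who proved the theorem for symmetric spaces.

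\head{Bibliographic note}
Quasiflats without holes have since been treated in other ways and in other spaces. Huang \cite{Hu} gave a short homological argument for buildings. Kleiner--Lang \cite{KLa} proved a Morse lemma in spaces of finite asymptotic rank, from which the symmetric space case follows. See also \cite{BHS,HKS}. As far as we know, the order of growth of $\e_0$, $M$ and $N$ has not been determined in rank two or more.

In rank one and without holes the answer is known. Gou\"ezel--Shchur \cite{GS} showed that a $(\kappa,C)$ quasigeodesic in a space with hyperbolicity constant $\delta_0$ stays within $92\kappa^2(C+\delta_0)$ of a geodesic, and this order is optimal.

\head{Quasiflats with holes}
A map $\varphi\colon\Omega\to X$ is a \emph{$(\kappa,C)$ quasi-isometric embedding}, where $\kappa\ge1$ and $C\ge 0$, if
\[
\kappa^{-1}|y-z|-C\leq d(\varphi(y),\varphi(z))\leq\kappa|y-z|+C\qquad(y,z\in\Omega).
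\]
For $\Omega\subseteq\E^m$ and $\e,\rho\geq0$, put
\[
\Omega_{(\e,\rho)}=\{\,x\in\Omega\mid d(y,\Omega)\leq\e|y-x|\text{ whenever }|y-x|\geq\rho\,\}.
\]
This is the closed version of the condition in \cite{W}, so our set contains the one defined there.

\begin{thm}[Quasiflats with holes]\label{main}
Let $X$ be a product of symmetric spaces and Euclidean buildings of rank $n\geq1$. Put $\delta=0$ if $X$ is a building and $\delta=1$ otherwise. There is a constant $A=A(X)$ with the following property. For every $\Omega\subseteq\E^n$ and every $(\kappa,C)$ quasi-isometric embedding $\varphi\colon\Omega\to X$ there are flats $G_1,\dots,G_M$, with
\[
M\leq A\kappa^{2n-2},
\]
such that for all $\e\leq1/(3\kappa^2)$ and all $\rho\geq0$,
\[
\varphi(\Omega_{(\e,\rho)})\subseteq\nd_N\Big(\bigcup_{i=1}^MG_i\Big),\qquad N=A\big(\kappa\rho+\kappa^2C+\delta\kappa^2\log2\kappa\big).
\]
The flats can all be taken asymptotic to any prescribed chamber at infinity. If instead $\Omega\subseteq\E^m$ with $m>n$, then $\Omega_{(\e,\rho)}$ is empty for these $\e$ and $\rho$.
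\end{thm}

\head{Optimality}
Each of the three bounds has the right order.

\begin{thm}[Optimality]\label{sharp}
Let $X$ be a product of symmetric spaces and thick polysimplicial Euclidean buildings, of rank $n\geq2$, and let $\delta$ be as above. There is $A=A(X)$ such that the following hold for all $\kappa\geq A$.
\begin{itemize}
\item[(i)] If $\e>1/\kappa^2$, there is a $(\kappa,0)$ quasi-isometric embedding $\varphi$ of some $\Omega\subseteq\E^n$ such that $\varphi(\Omega_{(\e,0)})$ lies in no bounded neighborhood of finitely many flats.
\item[(ii)] For some $C$ there is a $(\kappa,C)$ quasi-isometric embedding of $\E^n$ whose image lies in no bounded neighborhood of fewer than $\kappa^{2n-2}/A$ flats.
\item[(iii)] For all $C,\rho\geq0$ and $\e>0$ there is a $(\kappa,C)$ quasi-isometric embedding $\varphi$ of some $\Omega\subseteq\E^n$ such that $\varphi(\Omega_{(\e,\rho)})$ lies in the $N$--neighborhood of finitely many flats only if
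\[
N\geq\big(\kappa\rho+\kappa^2C+\delta\kappa^2\log2\kappa\big)/A.
\]
\end{itemize}
\end{thm}

The logarithm in (iii) is a higher rank phenomenon. The bound of \cite{GS} suggests $N=O(\kappa^2(C+1))$ when there are no holes. But already in $\Hy^2\times\R$ we construct bi-Lipschitz planes that reach distance of order $\kappa^2\log\kappa$ from any finite family of flats.

\head{Outline}
In Section \ref{sec:pencil} we cover $X$ by the flats asymptotic to one chamber at infinity. These flats are sections of a map $\Pi\colon X\to\E^n$, and they converge to one another in a direction $v$. This structure was used by Lang--Pavlovi\'c--Schroeder \cite{LPS} and by Lang--Schlichenmaier \cite[Section 3]{LSc} to study Lipschitz extensions and Nagata dimension, and we borrow it from them.

In Section \ref{sec:tube} we extend $\varphi$ over the holes and compose with $\Pi$. We study the components of the preimage of a thickened ray with direction $-v$, which we call tubes. An unbounded tube singles out a nearby flat, and few flats arise in this way. The plan of following the quasiflat to infinity and counting its exits by a packing argument comes from \cite{EF,W}. That flats through one chamber should suffice is suggested by the Solomon--Tits theorem.

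In Section \ref{sec:proof} we find an unbounded tube near each point of $\Omega_{(\e,\rho)}$, by applying Brouwer degree to a nerve map of the kind used in dimension theory. This proves Theorem \ref{main}. No earlier quasiflats theorem is used. Section \ref{sec:sharp} contains the examples for Theorem \ref{sharp}.

\head{Conventions}
Symmetric spaces are of noncompact type. A compact factor can be projected away at the cost of adding its diameter to $C$ and $N$. Euclidean buildings are as in \cite[Section 4]{KL}. They are complete CAT(0) spaces and need not be locally finite, discrete or thick. In particular, Euclidean space is a building.

We write $B_y(r)$ for an open ball and $\nd_N$ for a closed neighborhood. We often identify a flat with an isometric parametrization of it.

\head{Remarks}
Apart from the sentence about chambers, Theorem \ref{main} holds with homogeneous Hadamard manifolds in place of symmetric spaces; see the end of Section \ref{sec:pencil}. For a building, $A$ depends only on the rank and the finite Weyl group.

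Parts (i) and (iii) of Theorem \ref{sharp} survive, with the same proofs, when a Euclidean factor is present alongside a thick or symmetric one. We do not determine the best exponent for $M$ in that case, nor the exact threshold for $\e$ between $1/(3\kappa^2)$ and $1/\kappa^2$.

\section{Pencils of flats}\label{sec:pencil}

Let $X$ be a complete CAT(0) space. For isometric embeddings $F,G\colon\E^n\to X$ and $a\in\E^n$, write
\[
d_a(F,G)=d(F(a),G(a)).
\]
This is a $2$--Lipschitz function of $a$.

\head{Pencils}
Fix $\lambda\geq1$, $\delta\in\{0,1\}$ and a unit vector $v\in\E^n$. A \emph{pencil} is a set $\Pe$ of isometric embeddings $\E^n\to X$ whose images cover $X$, such that for all $F,G\in\Pe$ and $a\in\E^n$,
\begin{equation}\label{pencil}
d_{a+tv}(F,G)\leq\delta\exp\big(d_a(F,G)-t/\lambda\big)\quad\text{whenever }t\geq\lambda\,d_a(F,G).
\end{equation}

For $F,G\in\Pe$, the convex function $t\mapsto d(F(a+tv),G(b+tv))$ tends to $|a-b|$ as $t\to\infty$. It is therefore nonincreasing, and $|a-b|\leq d(F(a),G(b))$. So there is a well-defined $1$--Lipschitz map
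\[
\Pi\colon X\to\E^n\quad\text{with}\quad\Pi\circ F=\mathrm{id}\ \text{ for all }F\in\Pe.
\]
We will mostly use \eqref{pencil} in the following form.

\begin{lem}\label{transfer}
Let $F,G\in\Pe$, $p\in F$, $q\in G$ and $b\in\E^n$. Suppose that
\[
d(p,q)+|\Pi(p)-(b-tv)|\leq r\quad\text{and}\quad t\geq2\lambda r.
\]
Then $d_b(F,G)\leq\delta\exp(2r-t/\lambda)$.
\end{lem}

\begin{proof}
We have $d_{\Pi(p)}(F,G)\leq d(p,q)+|\Pi(q)-\Pi(p)|\leq2d(p,q)$. Hence $d_{b-tv}(F,G)\leq2r$, and \eqref{pencil} applies with $a=b-tv$.
\end{proof}

\head{The pencil of a chamber}
The next lemma is all that we need to know about $X$ for the upper bounds. It is a quantitative form of standard facts; compare \cite[Section 3]{LSc}.

\begin{lem}\label{exists}
Let $X$ and $\delta$ be as in Theorem \ref{main}, and let $\mathfrak C$ be a chamber at infinity. There is a pencil, with this $\delta$ and with $\lambda=\lambda(X)$, whose members parametrize exactly the maximal flats asymptotic to $\mathfrak C$. The rays $t\mapsto F(tv)$ converge to an interior point $\xi$ of $\mathfrak C$.
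\end{lem}

\begin{proof}
Suppose first that $X$ is a symmetric space. The Iwasawa decomposition for $\mathfrak C$ identifies $X$ with a group $\mathcal N\rtimes\exp\mathfrak a$ carrying a left-invariant metric for which $\mathfrak a\perp\mathfrak n$. The maximal flats asymptotic to $\mathfrak C$ are the maps $a\mapsto ge^a$ with $g\in\mathcal N$. Let $v$ be a unit vector in the open positive chamber of $\mathfrak a=\E^n$, of a type fixed once and for all. There are constants $0<c\leq c'$ such that
\begin{equation}\label{ad}
\|\Ad(e^{-tv})|_{\mathfrak n}\|\leq e^{-ct}\quad(t\geq0),\qquad\|\Ad(e^a)|_{\mathfrak n}\|\leq e^{c'|a|}.
\end{equation}
A path $g(\tau)e^{a(\tau)}$ has squared speed $|\dot a|^2+\|\Ad(e^{-a})g^{-1}\dot g\|^2$. If it is a geodesic of length $r$ from $F(a)$ to $G(a)$, then $|a(\tau)-a|\leq r$. By \eqref{ad}, the path $g(\tau)e^{a+tv}$ from $F(a+tv)$ to $G(a+tv)$ has length at most
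\[
re^{c'r-ct}\leq e^{(c'+1)r-ct}.
\]
This gives \eqref{pencil} with $\delta=1$ and $\lambda=(c'+1)/c$.

Now let $X$ be a building with finite Weyl group $W$. We use the following facts from \cite[Section 4]{KL}. Maximal flats are apartments, and every ray lies in one. Two apartments asymptotic to $\mathfrak C$ share a sector asymptotic to $\mathfrak C$. Two segments that leave a point at angle zero initially coincide. The angle between two segments of type $u$ is an angle between two vectors of $Wu$.

Fix a chart $F_0$ of an apartment asymptotic to $\mathfrak C$, and let $v$ point into the interior of $\mathfrak C$, again with a fixed type. Parametrize each apartment asymptotic to $\mathfrak C$ so that it agrees with $F_0$ on a sector asymptotic to $\mathfrak C$. These apartments cover $X$.

Given two of them, $F$ and $G$, let $t_0\geq0$ be least such that $F(a+tv)=G(a+tv)$ for all $t\geq t_0$. Suppose $t_0>0$. The segments from $F(a+t_0v)$ to $F(a)$ and to $G(a)$ both have type $-v$, and they do not initially coincide. Their angle is thus at least the smallest positive angle $\alpha$ between vectors of $Wv$. By comparison, $d_a(F,G)\geq2t_0\sin(\alpha/2)$. This gives \eqref{pencil} with $\delta=0$ and $\lambda$ depending only on $W$.

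In general $X$ is the product of one symmetric space and one building. Take the products of the flats above, with $v=(v_1,v_2)/\sqrt2$ and $\lambda=\sqrt2\max\{\lambda_1,\lambda_2\}$.
\end{proof}

By the structure theory of Azencott--Wilson \cite{AW} (see \cite[Section 4]{He}), a homogeneous Hadamard manifold without Euclidean factor is also a group $\mathcal N\rtimes\exp\mathfrak a$ with a left-invariant metric. Here $\mathfrak a$ is abelian and orthogonal to $\mathfrak n$, and the symmetric part of $\operatorname{ad}v|_{\mathfrak n}$ is positive definite for some unit $v\in\mathfrak a$. So \eqref{ad} holds, and these manifolds carry pencils too. The proofs of the bounds in the next two sections use only a pencil.

\section{Tubes and limit flats}\label{sec:tube}

In this section and the next, $X$ is a complete CAT(0) space with a pencil $\Pe$, and $\Omega$ is a nonempty subset of $\E^m$ with $m\geq n$. Put $D=\kappa^2$. After dilating the domain by $\kappa$, we may assume that
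\begin{equation}\label{normal}
D^{-1}|y-z|-C\leq d(\varphi(y),\varphi(z))\leq|y-z|+C.
\end{equation}
The dilation leaves $\e$ unchanged and multiplies $\rho$ by $\kappa$.

\head{Filling the holes}
We use the Kirszbraun theorem of Lang--Schroeder \cite{LS}: a Lipschitz map from any subset of $\E^m$ to a complete CAT(0) space extends to $\E^m$ with the same Lipschitz constant.

\begin{lem}\label{extend}
There is a $2$--Lipschitz map $\phi\colon\E^m\to X$ such that $d(\phi(y),\varphi(y))\leq42C$ for $y\in\Omega$, and such that for all $y,z\in\E^m$,
\[
|y-z|\leq D\big(d(\phi(y),\phi(z))+83C\big)+\tfrac{41}{20}D\big(d(y,\Omega)+d(z,\Omega)\big).
\]
\end{lem}

\begin{proof}
Let $\Omega'$ be a maximal $20C$--separated subset of $\Omega$, with $\Omega'=\Omega$ if $C=0$. On $\Omega'$ the map $\varphi$ is $\frac{21}{20}$--Lipschitz. Let $\phi$ be an extension with the same constant. Each point of $\Omega$ is within $20C$ of $\Omega'$, which gives the first estimate. For $y',z'\in\Omega'$, \eqref{normal} yields
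\[
|y-z|\leq D\big(d(\phi(y),\phi(z))+C\big)+\big(\tfrac{21}{20}D+1\big)\big(|y-y'|+|z-z'|\big).
\]
Take the infimum over $y'$ and $z'$, using $d(\cdot,\Omega')\leq d(\cdot,\Omega)+20C$ and $D\geq1$.
\end{proof}

Let $f=\Pi\circ\phi\colon\E^m\to\E^n$. For each $y\in\E^m$ choose a flat $F_y\in\Pe$ through $\phi(y)$, so that $F_y(f(y))=\phi(y)$.

\head{Limit flats}
An isometric embedding $G\colon\E^n\to X$ is a \emph{limit flat} if there are points $y_i\in\E^m$, numbers $t_i\geq0$ and a constant $c$ such that $|y_i|\to\infty$, $F_{y_i}\to G$ pointwise, and
\[
|y_{i+1}-y_i|\leq1,\qquad|f(y_i)+t_iv|\leq c,\qquad|y_i|\leq4Dt_i+c.
\]
This notion does not depend on the choice of origin in $\E^m$. The limit flats will be the flats of Theorem \ref{main}, so we begin by counting them.

\begin{prop}[Finitely many limit flats]\label{count}
If $m=n$, there are at most $c_n(\lambda D)^{n-1}$ limit flats, where $c_n$ depends only on $n$.
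\end{prop}

\begin{proof}
Let $G_1,\dots,G_M$ be distinct limit flats, with defining sequences and a common constant $c$. For large $R$, let $z_j$ be the last term of the $j$th sequence with norm at most $R$, and let $\tau_j$ be the accompanying number $t_i$. Then $R-1\leq|z_j|\leq R$ and $\tau_j\geq(R-1-c)/(4D)$. Also $F_{z_j}\to G_j$ pointwise as $R\to\infty$.

Suppose that $|z_j-z_k|\leq R/(20\lambda D)$ for arbitrarily large $R$. Fix $b\in\E^n$, and apply Lemma \ref{transfer} with
\[
p=\phi(z_j),\quad q=\phi(z_k),\quad t=\tau_j,\quad r=\frac{R}{10\lambda D}+c+|b|.
\]
Since $\tau_j/\lambda-2r\to\infty$, we find that $d_b(F_{z_j},F_{z_k})\to0$ along these $R$. So $G_j(b)=G_k(b)$ for every $b$, and $j=k$.

Consequently the points $z_j/R$ subconverge to $M$ points of the unit sphere $S^{n-1}$ at mutual distance at least $1/(20\lambda D)$. The bound follows by comparing volumes on the sphere.
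\end{proof}

\head{Tubes}
From now on fix $\e\leq1/(3D)$, $\rho\geq0$ and a point of $\Omega_{(\e,\rho)}$, which we take to be the origin. Since $41/60<0.69$, Lemma \ref{extend} gives
\begin{equation}\label{lower}
|y-z|\leq D\big(d(\phi(y),\phi(z))+83C\big)+0.69\,(|y|+|z|)
\end{equation}
whenever each of $y,z$ is zero or has norm at least $\rho$. Taking $y=0$, we get for every $z\in\E^m$
\begin{equation}\label{radial}
|z|\leq\rho+4D\big(d(\phi(0),\phi(z))+83C\big).
\end{equation}

Fix a scale $\ell$. If $\delta=1$ we take $\ell=1$, and if $\delta=0$ we allow any $\ell\in(0,1]$. For $a\in\E^n$ let $W_a$ be the open $\ell$--neighborhood of the ray $\{a-tv\mid t\geq0\}$. A \emph{tube at $a$} is a connected component $U$ of $f^{-1}(W_a)$ whose \emph{mouth}
\[
U^0=U\cap f^{-1}(B_a(\ell))
\]
is nonempty. The \emph{depth} of $z\in U$ is the number $t(z)\geq0$ for which $a-t(z)v$ is the point of the ray nearest to $f(z)$. Points of the mouth have depth less than $\ell$.

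The flats that belong to the points of one tube nearly meet at a short distance from its mouth. The reason is that they converge exponentially, while $\E^m$ grows only polynomially. To state this, put
\[
R(y)=2D+DC+\rho+|y|,\qquad s(y)=A_1\big(\ell+\delta\log R(y)\big).
\]

\begin{lem}[Tubes are thin]\label{thin}
There is $A_1=A_1(\lambda,m)\geq6\lambda$ such that the following holds. If $U$ is a tube at $a$, $y\in U^0$ and $s=s(y)$, then every $z\in U$ satisfies
\begin{itemize}
\item[(i)] $d_{a+sv}(F_y,F_z)\leq\delta$;
\item[(ii)] $d(\phi(y),\phi(z))\leq t(z)+3s$;
\item[(iii)] $|z|\leq\rho+4D\big(2|y|+t(z)+3s+83C\big)$.
\end{itemize}
In particular $U^0$ is bounded.
\end{lem}

\begin{proof}
Put $b=a+sv$. The distance from $\phi(y)$ to $F_y(b)$ is at most $s+\ell$, and the distance from $\phi(z)$ to $F_z(b)$ is at most $t(z)+s+\ell$. So for each individual $z$, (i) implies (ii). By \eqref{radial}, (ii) implies (iii).

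To prove (i), choose points $y=y_0,y_1,\dots,y_J=z$ in $U$ with $|y_{i+1}-y_i|\leq\ell$ and with $J$ minimal. They exist because $U$ is connected. Write $t_i=t(y_i)$. Lemma \ref{transfer}, with $r=3\ell$ and $t=s+t_i$, gives
\begin{equation}\label{step}
d_b(F_{y_i},F_{y_{i+1}})\leq\delta\exp\big(6\ell-(s+t_i)/\lambda\big).
\end{equation}
If $\delta=0$ we are done.

Let $\delta=\ell=1$ and $R=R(y)$. We show by induction on $j$ that (i) holds for $y_j$. Suppose that it holds for $y_0,\dots,y_j$, where $j<J$. Then so does (iii), and therefore
\[
|y_i|\leq400R^2(s+t_i)\qquad(i\leq j).
\]
By minimality of $J$, the points with even index are $1$--separated, and so are those with odd index. Hence for each integer $k\geq1$, at most $2(1200R^2k)^m$ of the indices $i\leq j$ have $s+t_i\leq k$. Summing \eqref{step} over $i\leq j$, we obtain
\[
d_b(F_{y_0},F_{y_{j+1}})\leq\sum_{k\geq s}2(1200R^2k)^me^{7-k/\lambda}\leq c(\lambda,m)\,R^{2m}e^{-s/(2\lambda)}.
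\]
Since $s=A_1(1+\log R)$, the right side is at most $1$ when $A_1$ is large in terms of $\lambda$ and $m$.
\end{proof}

\head{From tubes to flats}
A tube that runs to infinity determines a limit flat, and this flat passes close to the image of its mouth.

\begin{lem}\label{limit}
If $U$ is an unbounded tube and $y\in U^0$, then some limit flat passes within distance $2s(y)$ of $\phi(y)$.
\end{lem}

\begin{proof}
Let $U$ be a tube at $a$. Choose a maximal $\ell/2$--separated subset of $U$ containing $y$, and join two of its points when their distance is at most $\ell$. The resulting graph is locally finite. It is connected and infinite because $U$ is connected and unbounded. By K\"onig's lemma it contains an infinite simple path $y=y_0,y_1,\dots$, and $|y_i|\to\infty$.

Put $t_i=t(y_i)$. Lemma \ref{thin}(iii) gives $|y_i|\leq4Dt_i+c$ for a constant $c$. So $t_i\to\infty$, and the number of $i$ with $t_i\leq k$ grows at most polynomially in $k$. For any fixed $b\in\E^n$ and all large $i$, Lemma \ref{transfer} gives
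\[
d_b(F_{y_i},F_{y_{i+1}})\leq\delta\exp\big(6\ell+2|a-b|-t_i/\lambda\big),
\]
which is summable. As $X$ is complete, the $F_{y_i}$ converge pointwise to an isometric embedding $G$. It is a limit flat, since $|f(y_i)+t_iv|\leq|a|+\ell$.

Finally, Lemma \ref{thin}(i) gives $d_{a+sv}(F_y,G)\leq\delta$ for $s=s(y)$. Thus $d(\phi(y),G)\leq s+\ell+\delta\leq2s$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We keep the notation of Section \ref{sec:tube}. It remains to find an unbounded tube whose mouth comes near the origin. Set
\[
T=A_2\big(\rho+DC+D\ell+\delta D\log2D\big).
\]
We choose $A_2\geq3$ so large, in terms of $A_1$, that
\begin{equation}\label{T}
D\big(4s(y)+83C\big)\leq|y|/100\qquad\text{whenever }|y|\geq T.
\end{equation}
To see that this is possible, note that $DC$ and $D\ell$ are at most $|y|/A_2$. If $\delta=1$, then $R(y)\leq2|y|$ and $|y|/D\geq A_2$, so
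\[
D\log R(y)\leq D\log2D+D\log(|y|/D)\leq\frac{1+\log A_2}{A_2}\,|y|.
\]

\head{Mouths lie in half-spaces}
The bound on the size of the holes is used in the following way.

\begin{lem}\label{acute}
If $y$ and $z$ lie in the mouth of one tube and $|y|,|z|\geq T$, then $\langle y,z\rangle\geq|y|^2/100$.
\end{lem}

\begin{proof}
By Lemma \ref{thin}(ii), $d(\phi(y),\phi(z))\leq4s(y)$. Then \eqref{lower} and \eqref{T} give $|y-z|\leq0.7(|y|+|z|)$. Hence $|y-z|^2\leq0.98(|y|^2+|z|^2)$, and the claim follows on expanding the left side.
\end{proof}

\head{Existence of unbounded tubes}
We use the basic properties of the Brouwer degree $\deg(g,V,b)$ of a map $g$ on a bounded open set $V$ at a point $b\notin g(\partial V)$; see \cite[Chapter 1]{De}.

\begin{prop}\label{unbounded}
We have $m=n$, and there is an unbounded tube whose mouth meets $B_0(T)$.
\end{prop}

\begin{proof}
Take a locally finite triangulation of $\E^n$ by simplices of diameter less than $\ell$. For each vertex $a$, let $\beta_a$ be its barycentric coordinate function. For each tube $U$ at a vertex $a$, choose a point $z_{a,U}\in U^0$, of norm at least $T$ if $U^0$ has such a point. Only countably many points are chosen.

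If $\beta_a(f(y))>0$, then $y$ lies in the mouth of a unique tube $U_a(y)$ at $a$. Define
\[
\Psi\colon\E^m\to\E^m,\qquad\Psi(y)=\sum_a\beta_a(f(y))\,z_{a,U_a(y)},
\]
omitting terms with coefficient zero. This map is continuous, because $U_a(y)$ is locally constant on $f^{-1}(B_a(\ell))$ and the support of $\beta_a$ is a compact subset of $B_a(\ell)$.

If $|y|\geq T$, then all the points that occur in $\Psi(y)$ have norm at least $T$, by the way they were chosen. Lemma \ref{acute} then shows that
\[
\langle\Psi(y),y\rangle\geq|y|^2/100\qquad(|y|\geq T).
\]
Let $|o|<T/100$. Then $\Psi^{-1}(o)$ is a compact subset of $B_0(T)$. The straight homotopy to the identity shows that $\deg(\Psi,B_0(T'),o)=1$ for all $T'\geq T$. In particular $\Psi^{-1}(o)$ is nonempty.

Choose $o$ outside the countably many proper affine subspaces spanned by points $z_{a,U}$. If $\Psi(y)=o$, then the points occurring in $\Psi(y)$ affinely span $\E^m$. There are at most $n+1$ of them. So $m=n$, these points are affinely independent, and $f(y)$ lies in an open $n$--simplex.

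For an open $n$--simplex $\tau$, let
\[
W_\tau=\{\,b-tv\mid b\in\tau,\ t\geq0\,\}.
\]
This set is open, convex and unbounded, and it lies in $W_a$ for each vertex $a$ of $\tau$. For a component $V$ of $f^{-1}(W_\tau)$, put $V^0=V\cap f^{-1}(\tau)$. If $V^0$ is nonempty, then $V$ lies in a single tube at each vertex of $\tau$, and $V^0$ lies in the mouths of these tubes. So $V^0$ is bounded, and on $V^0$ we have $\Psi=\Lambda\circ f$ for an affine map $\Lambda$.

As $\tau$ and $V$ vary, the sets $V^0$ are open and pairwise disjoint, and they cover the compact set $\Psi^{-1}(o)$. By additivity of the degree, one of them has $\deg(\Psi,V^0,o)\neq0$. It contains a point $y$ with $\Psi(y)=o$. Thus $|y|<T$, the map $\Lambda$ is invertible, and with $b=f(y)\in\tau$ we have
\[
\deg(f,V^0,b)=\pm\deg(\Psi,V^0,o)\neq0.
\]

Suppose that $V$ were bounded. Since $f(\partial V)$ misses the connected set $W_\tau$, the degree $\deg(f,V,\cdot)$ would be constant on $W_\tau$. It would vanish at points of $W_\tau$ outside the bounded set $f(\overline V)$. But at $b$ it equals $\deg(f,V^0,b)$, because $V\cap f^{-1}(b)\subseteq V^0$. This is a contradiction.

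So $V$ is unbounded. The tube containing $V$ at any vertex of $\tau$ is then unbounded, and its mouth contains $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use the pencil of the prescribed chamber from Lemma \ref{exists}. If $m>n$, Proposition \ref{unbounded} shows that $\Omega_{(\e,\rho)}$ has no points. Let $m=n$, and let $G_1,\dots,G_M$ be the limit flats. They do not depend on $\e$ or $\rho$, and $M\leq A\kappa^{2n-2}$ by Proposition \ref{count}.

Move any given point of $\Omega_{(\e,\rho)}$ to the origin. Proposition \ref{unbounded} and Lemma \ref{limit} provide $y\in B_0(T)$ and a limit flat $G_i$ with $d(\phi(y),G_i)\leq2s(y)$. Since $s(y)$ increases with $|y|$, \eqref{T} shows that $s(y)\le T$ and $42C\leq T$. Therefore
\[
d(\varphi(0),G_i)\leq42C+2|y|+2s(y)\leq5T.
\]
If $\delta=1$, the term $D\ell$ in $T$ is at most $2D\log2D$. If $\delta=0$ we let $\ell\to0$, which is permitted because the finite set of limit flats does not depend on $\ell$. Undoing the dilation replaces $\rho$ by $\kappa\rho$ and gives the stated value of $N$.

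Finally, fix $F_0\in\Pe$. For $F\in\Pe$ the function $t\mapsto d_{tv}(F,F_0)$ is nonincreasing, and this property passes to pointwise limits. So each $G_i$ contains a ray converging to $\xi$, and is therefore asymptotic to the chamber.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

Let $X$ be as in Theorem \ref{sharp}. Fix a pencil $\Pe$ as in Lemma \ref{exists} and a flat $F_0\in\Pe$. We continue to use the normalization \eqref{normal}, with $D=\kappa^2$.

\head{Spikes}
Most of our examples are obtained from $F_0$ by raising infinitely many spikes along the ray $F_0(tv)$. Extra flats cannot reach the tips of all of them.

\begin{lem}\label{spike}
Suppose $t_j\to\infty$ and $d(p_j,F_0(t_jv))=o(t_j)$. If the points $p_j$ lie in the $N$--neighborhood of finitely many flats, then $\liminf d(p_j,F_0)\leq N$.
\end{lem}

\begin{proof}
After passing to a subsequence, there are points $q_j$ in a single maximal flat $G$ with $d(p_j,q_j)\leq N$. They converge to $\xi$ in the cone topology. So $G$ is asymptotic to the chamber of $\xi$, and we may take $G\in\Pe$. Write $q_j=G(a_j+t_jv)$. Since $\Pi$ is $1$--Lipschitz, $|a_j|=o(t_j)$, and hence $d_{a_j}(F_0,G)=o(t_j)$. By \eqref{pencil}, $d(q_j,F_0)\to0$.
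\end{proof}

Call a unit speed ray \emph{perpendicular} if the nearest point projection to $F_0$ maps the whole ray to its initial point. Such rays start within bounded distance of every point of $F_0$. In a symmetric factor, take any normal geodesic. In a thick building factor, take a ray orthogonal to a wall of $F_0$ in a third half-apartment bounded by that wall.

Below, $\sigma_j$ is a perpendicular ray starting at $F_0(b_j)$, where $|b_j-t_jv|$ is bounded. The numbers $t_j$ will grow as quickly as is needed.

\head{The size of the holes}
We prove (i). We may assume $1/D<\e<1$. Choose $K$ with $1/(\e D)+1/(\e K)\leq1$, and put
\[
p_j=\sigma_j(j),\qquad a_j=\Pi(p_j),\qquad x_j=Da_j,\qquad T_j=Kj.
\]
Choose $F_j\in\Pe$ through $p_j$. Since $|a_j-b_j|\leq j$, we have $d_{a_j}(F_0,F_j)\leq2j$. Let $t_j$ grow so quickly that $j=o(t_j)$ and $|x_j-x_k|\geq5\max\{T_j,T_k\}$ for $j\neq k$.

Let $\Omega$ be the complement of the open shells
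\[
(1-\e)T_j<|y-x_j|<(1+\e)T_j.
\]
A point $y$ of the $k$th shell satisfies $d(y,\Omega)\leq\e\min\{|y-x_k|,T_k\}$. It follows that every $x_j$ lies in $\Omega_{(\e,0)}$. Define $\varphi(y)=F_j(y/D)$ on the ball enclosed by the $j$th shell, and $\varphi(y)=F_0(y/D)$ on the remaining, outer part of $\Omega$.

Since $\Pi(\varphi(y))=y/D$, the lower bound of \eqref{normal} holds with $C=0$. For the upper bound, let $y$ be in the $j$th ball and $z$ in the outer part. Then $|y-x_j|+|z-x_j|\leq|y-z|/\e$ and $|y-z|\geq2\e Kj$, so
\[
d(\varphi(y),\varphi(z))\leq\frac{|y-x_j|+|z-x_j|}{D}+2j\leq\Big(\frac1{\e D}+\frac1{\e K}\Big)|y-z|\leq|y-z|.
\]
A segment between two different balls meets the outer part, so the upper bound holds in all cases. Now $\varphi(x_j)=p_j$ is at distance $j$ from $F_0$, and Lemma \ref{spike} proves (i).

\head{The number of flats}
We prove (ii). Let $\mathcal T$ be the $3$--regular tree. Bensaid--Nguyen \cite[Theorem 1.1]{BN}, extending Fisher--Whyte \cite{FW}, showed that $(\Hy^2)^r$ embeds quasi-isometrically in every symmetric space of rank $r$. They also showed that $\mathcal T^r$ embeds bi-Lipschitzly in every thick Euclidean building of rank $r$ with cocompact affine Weyl group. As $\mathcal T$ embeds quasi-isometrically in $\Hy^2$, we may fix a quasi-isometric embedding $\mathcal T^n\to X$.

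Divide the boundary of $[-1,1]^n$ into cubes of side $1/k$, and take the barycentric subdivision. Color each vertex $w$ by the dimension of the cube whose center it is. There are $n$ colors, and the vertices of a simplex have distinct colors. Each $y\in\E^n$ is uniquely a sum $\sum_w\beta_w(y)w$ with nonnegative coefficients supported on one simplex.

For each color, form a star by gluing at their initial points one ray for each vertex of that color. Map $y$ to the product of the $n$ stars by going out a distance $\beta_w(y)$ along the ray of $w$. The $\ell^1$ distance between the images of $y$ and $z$ is
\[
\sum_w|\beta_w(y)-\beta_w(z)|.
\]
This is at least $|y-z|/\sqrt n$. It is at most $c(n)k|y-z|$, because on the cone over each simplex at most $n$ of the $\beta_w$ are nonzero, and these are linear with norm $O(k)$.

A star with finitely many rays embeds quasi-isometrically in $\mathcal T$ with multiplicative constant $1$. We obtain $\varphi\colon\E^n\to X$ with
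\[
|y-z|/A'-C\leq d(\varphi(y),\varphi(z))\leq A'k|y-z|+C,
\]
where $A'=A'(X)$ and $C$ depends on $k$. Take $k=\lfloor(\kappa/A')^2\rfloor$. After a dilation of the domain, $\varphi$ is a $(\kappa,C)$ quasi-isometric embedding.

There are at least $k^{n-1}$ vertices $w$. For large $t$, the points $\varphi(tw)$ lie within $A''t$ of $\varphi(0)$ and are at mutual distance at least $t/A''$, where $A''=A''(X)$. By Euclidean packing, once $t$ is large a fixed neighborhood of one flat contains at most $c(X)$ of these points. So at least $k^{n-1}/c(X)$ flats are needed, which proves (ii).

\head{The terms $\kappa\rho$ and $\kappa^2C$}
For (iii) it suffices to give one example for each of the three terms, and then to use the example for the largest term. In the first two examples, the points $x_j=Db_j$ are taken very far apart.

Let $\Omega$ be obtained by deleting the punctured balls $B_{x_j}(\rho)\setminus\{x_j\}$. Put $\varphi(x_j)=\sigma_j(\rho/2)$, and $\varphi(y)=F_0(y/D)$ elsewhere. For $D\geq2$, \eqref{normal} holds with $C=0$. The lower bound follows by projecting to $F_0$, and the upper bound from the triangle inequality. If the $x_j$ are at least $\rho(1+1/\e)$ apart, they lie in $\Omega_{(\e,\rho)}$. Lemma \ref{spike} gives $N\geq\rho/2$, which is $\kappa\rho/2$ in the original scale.

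Next let $\Omega=\E^n$ and $H=DC/2$. Put $\varphi(y)=\sigma_j(H-|y-x_j|)$ on $B_{x_j}(H)$, and $\varphi(y)=F_0(y/D)$ elsewhere. The projection of $\varphi(y)$ to $F_0$ is within $C/2$ of $F_0(y/D)$, which gives the lower bound in \eqref{normal}. The upper bound is clear within one ball. Otherwise, cut the segment $[y,z]$ where it leaves the balls containing its endpoints, if there are any. The map is $1$--Lipschitz on these end pieces, and $\varphi$ jumps by $C/2$ at each cut. The middle piece contributes at most its length divided by $D$. So \eqref{normal} holds, and Lemma \ref{spike} gives $N\geq\kappa^2C/2$.

\head{A spike of logarithmic width}
The last example uses hyperbolic geometry. In Fermi coordinates about a geodesic, $\Hy^2\times\R$ is the set of pairs $(h,\zeta)\in\R\times\C$ with the metric
\begin{equation}\label{fermi}
\cosh^2(\operatorname{Re}\zeta)\,dh^2+|d\zeta|^2.
\end{equation}
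This dominates the Euclidean metric, and $P=\{h=0\}$ is a flat.

We will attach to $P$ a capped tube around the $h$--axis. Motion in the $h$--direction is expensive on the part of the tube where $\operatorname{Re}\zeta\neq0$. So we send radial lines to helices that do almost all of their climbing where $\operatorname{Re}\zeta=0$.

\begin{prop}\label{log}
There is an absolute constant $A_0$ with the following property. For every large $L\in2\pi\mathbb Z$ there is a map $\psi\colon\C\to\Hy^2\times\R$ such that
\[
\frac{|y-z|}{A_0L}\leq d(\psi(y),\psi(z))\leq A_0|y-z|,\qquad d(\psi(0),P)\geq\frac{L\log L}{A_0},
\]
and $\psi(y)=(0,y/L)$ outside a compact set.
\end{prop}

\begin{proof}
Implied constants in this proof are absolute. Fix a bi-Lipschitz homeomorphism $\Gamma$ of $\C$ that is the identity outside a compact set and maps the lower unit semicircle into the imaginary axis. Put
\[
c_0=\max_{|\zeta|=1}|\Gamma(\zeta)|,\qquad w=\frac{\log L}{c_0},\qquad H=Lw.
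\]
Let $\chi\colon\R\to\R$ be the piecewise linear homeomorphism with $\chi(0)=0$ and $\chi(\omega+2\pi)=\chi(\omega)+2\pi$ that has slope $1/L$ on $(0,\pi)$ and slope $2-1/L$ on $(\pi,2\pi)$. Its inverse $\eta$ satisfies $1/2\leq\eta'\leq L$ and $|\eta(\theta)-\theta|\leq2\pi$.

Define $\psi_0\colon\C\to\R\times\C$ by
\[
\psi_0(re^{i\theta})=
\begin{cases}
\big(H,\ (r/L)e^{i\eta(\theta)}\big), & r\leq H,\\
\big(w(\chi(\omega)-\theta),\ we^{i\omega}\big), & H\leq r\leq2H,\\
\big(0,\ w(1+2\mu)e^{i((1-\mu)\eta(\theta)+\mu\theta)}\big), & 2H\leq r\leq3H,\\
\big(0,\ (r/L)e^{i\theta}\big), & 3H\leq r,
\end{cases}
\]
where $\omega=\eta(\theta)+(2H-r)/w$ and $\mu=r/H-2$. The formulas are $2\pi$--periodic in $\theta$. They agree on the overlaps, at $r=H$ because $L\in2\pi\mathbb Z$.

The second formula maps its annulus bijectively onto the cylinder $[0,H]\times\{|\zeta|=w\}$. The inverse, at the point $(h,we^{i\omega})$, is
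\begin{equation}\label{inverse}
\theta=\chi(\omega)-h/w,\qquad r=2H-w(\omega-\eta(\theta)).
\end{equation}
Hence $\psi_0$ is a homeomorphism onto the surface $\Sigma$ made of this cylinder, the lid $\{H\}\times\{|\zeta|\leq w\}$, and the base $\{0\}\times\{|\zeta|\geq w\}$.

We first estimate derivatives in the Euclidean metric. In the first, third and fourth regions, $h$ is constant and $d\psi_0$ is triangular in orthonormal polar frames. Its diagonal entries lie between $1/(6L)$ and $2$, and its off-diagonal entry is at most $6\pi/L$ in size. So $d\psi_0=O(1)$, and its inverse is $O(L)$.

In the second region $|d\theta|\leq1/H$, so
\begin{equation}\label{slow}
|w\,d\omega|\leq2,\qquad|dh|\leq2\chi'(\omega)+1/L.
\end{equation}
Conversely, on unit vectors tangent to the cylinder, \eqref{inverse} gives $|d\theta|\leq3/w$. Hence $r|d\theta|\leq6L$ and $|dr|\leq1+3L$.

Thus $\psi_0$ is $O(1)$--Lipschitz, and its inverse is $O(L)$--Lipschitz for the path metric of $\Sigma$. Since $H\geq w$, this path metric is within a bounded factor of the Euclidean distance.

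Let $\psi$ be $\psi_0$ followed by the map $(h,\zeta)\mapsto(h,w\Gamma(\zeta/w))$. The latter has an absolute Euclidean bi-Lipschitz constant. As \eqref{fermi} dominates the Euclidean metric, we obtain the lower bound on distances, and also $d(\psi(0),P)\geq H$.

For the upper bound it remains to check that $\cosh(\operatorname{Re}\zeta)|dh|$ is bounded almost everywhere, where $(h,\zeta)$ now denotes $\psi$. Only the second region matters. If $\omega\in(0,\pi)$ modulo $2\pi$, then $\cosh(\operatorname{Re}\zeta)\leq e^{c_0w}=L$, while $|dh|\leq3/L$ by \eqref{slow}. If $\omega\in(\pi,2\pi)$ modulo $2\pi$, then $\operatorname{Re}\zeta=0$ and $|dh|\leq5$.
\end{proof}

\head{The term $\kappa^2\log2\kappa$}
Suppose that $X$ has a symmetric factor. The $\mathfrak{sl}_2$ subalgebra of a restricted root, together with the kernel of the root, gives a convex subspace
\[
(\Hy^2\times\R)\times\E^{n-2}\subseteq X.
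\]
We may assume that the curvature of $\Hy^2$ is $-1$, since rescaling both $X$ and the domain preserves $\kappa$. Choose the pencil so that $F_0=P\times\E^{n-2}$. Because $v$ is regular, its component $v'$ along $P$ is nonzero.

Every translation of $P$ extends to an isometry of $\Hy^2\times\R$. So we can translate Proposition \ref{log} to obtain maps $\psi_j$ with the spike over the point $t_jv'$. Each $\psi_j$ agrees with $\iota(y)=(0,y/L)$ outside a ball $B_j$ about $Lt_jv'$. The radius of $B_j$ is independent of $j$, and so is a bound $R_0$ for $d(\psi_j,\iota)$. Take the $t_j$ so far apart that these balls are at mutual distance more than $4LR_0$.

Define $\psi_\infty$ to be $\psi_j$ on $B_j$ and $\iota$ elsewhere. It is $A_0$--Lipschitz. If $y$ and $z$ lie in different balls, then
\[
d(\psi_\infty(y),\psi_\infty(z))\geq\frac{|y-z|}{L}-2R_0\geq\frac{|y-z|}{2L}.
\]
For any other pair of points, $\psi_\infty$ agrees at both with a single $\psi_j$. Taking $A_0\geq2$, we see that $\psi_\infty$ satisfies the bi-Lipschitz estimate of Proposition \ref{log}. So does its product $\varphi$ with the identity of $\E^{n-2}$.

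Let $L$ be the largest multiple of $2\pi$ with $A_0^2L\leq\kappa^2$. After a dilation of the domain, $\varphi$ is a $(\kappa,0)$ quasi-isometric embedding of $\E^n$. Its image contains points at bounded distance from $F_0(t_jv)$ and at distance at least $(L\log L)/A_0$ from $F_0$. By Lemma \ref{spike},
\[
N\geq\frac{L\log L}{A_0}\geq\frac{\kappa^2\log2\kappa}{A}
\]
for large $\kappa$. This completes the proof of (iii), and of Theorem \ref{sharp}. \qed

\begin{thebibliography}{99}

\bibitem{AW} R. Azencott, E. Wilson, \emph{Homogeneous manifolds with negative curvature I}, Trans. Amer. Math. Soc. 215 (1976), 323--362.

\bibitem{BHS} J. Behrstock, M. Hagen, A. Sisto, \emph{Quasiflats in hierarchically hyperbolic spaces}, Duke Math. J. 170 (2021), 909--996.

\bibitem{BN} O. Bensaid, T. Nguyen, \emph{Embedding products of trees into higher rank}, arXiv:2405.02226.

\bibitem{De} K. Deimling, \emph{Nonlinear functional analysis}, Springer, 1985.

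\bibitem{EF} A. Eskin, B. Farb, \emph{Quasi-flats and rigidity in higher rank symmetric spaces}, J. Amer. Math. Soc. 10 (1997), 653--692.

\bibitem{FW} D. Fisher, K. Whyte, \emph{Quasi-isometric embeddings of symmetric spaces}, Geom. Topol. 22 (2018), 3049--3082.

\bibitem{GS} S. Gou\"ezel, V. Shchur, \emph{A corrected quantitative version of the Morse lemma}, J. Funct. Anal. 277 (2019), 1258--1268.

\bibitem{He} J. Heber, \emph{On the geometric rank of homogeneous spaces of nonpositive curvature}, Invent. Math. 112 (1993), 151--170.

\bibitem{Hu} J. Huang, \emph{Top-dimensional quasiflats in CAT(0) cube complexes}, Geom. Topol. 21 (2017), 2281--2352.

\bibitem{HKS} J. Huang, B. Kleiner, S. Stadler, \emph{Morse quasiflats I, II}, arXiv:1911.04656 and arXiv:2003.08912.

\bibitem{KLa} B. Kleiner, U. Lang, \emph{Higher rank hyperbolicity}, Invent. Math. 221 (2020), 597--664.

\bibitem{KL} B. Kleiner, B. Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. Inst. Hautes \'Etudes Sci. 86 (1997), 115--197.

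\bibitem{LPS} U. Lang, B. Pavlovi\'c, V. Schroeder, \emph{Extensions of Lipschitz maps into Hadamard spaces}, Geom. Funct. Anal. 10 (2000), 1527--1553.

\bibitem{LSc} U. Lang, T. Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. 2005, no. 58, 3625--3655.

\bibitem{LS} U. Lang, V. Schroeder, \emph{Kirszbraun's theorem and metric spaces of bounded curvature}, Geom. Funct. Anal. 7 (1997), 535--560.

\bibitem{W} K. Wortman, \emph{Quasiflats with holes in reductive groups}, Algebr. Geom. Topol. 6 (2006), 91--117.

\end{thebibliography}

\end{document}
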